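\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{stat}{}[section]
\newenvironment{theorem}{\begin{stat}{\bf Theorem.}}{\end{stat}}
\newenvironment{proposition}{\begin{stat}{\bf Proposition.}}{\end{stat}}
\newenvironment{lemma}{\begin{stat}{\bf Lemma.}}{\end{stat}}
\newenvironment{conjecture}{\begin{stat}{\bf Conjecture.}}{\end{stat}}
\newenvironment{setup}{\begin{stat}{\bf Setup.}\rm}{\end{stat}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\upX}{\tilde{X}}
\newcommand{\upE}{\tilde{E}}
\newcommand{\barX}{\overline{X}}
\newcommand{\barY}{\overline{Y}}
\newcommand{\barV}{\overline{V}}
\newcommand{\chow}[1]{\mathcal{C}(#1)}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Exc}{\operatorname{Exc}}

\title[Compactifiable Galois covers]{A short proof of the Claudon--H\"oring theorem on compactifiable Galois covers}
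\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q30, 32J27, 14E30}
\keywords{Galois cover, K\"ahler compactification, homogeneous manifold}

\begin{document}

\begin{abstract}
Claudon and H\"oring studied the compact K\"ahler spaces of least dimension having a Galois cover that admits a K\"ahler compactification and whose group is not almost abelian. They showed that such a space is smooth, has no Mori contraction and has generically large fundamental group. We give a short proof, based on the fact that the fibres of the $\Gamma$-reduction of the cover are homogeneous.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following conjecture of Claudon and H\"oring.

\begin{conjecture} \cite[Conj.1.1]{CH13}
If the universal cover of a compact K\"ahler manifold $X$ is Zariski open in a compact complex manifold, then some finite \'etale cover of $X$ is a holomorphic fibre bundle over a complex torus, with simply connected fibre.
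\end{conjecture}

The case where the universal cover is $\C^n$ goes back to Iitaka. The hard part is to see that $\pi_1(X)$ is almost abelian, and for inductive purposes one asks the same question for the group of any compactifiable Galois cover. In the algebraic category Claudon, H\"oring and Koll\'ar proved that a counterexample of least dimension is smooth, with a canonical bundle that is nef and not semiample \cite[Prop.1.3]{CHK13}. The K\"ahler counterpart is the main theorem of \cite{CH13}, and we give a new proof of it.

\begin{theorem} \label{main} \cite[Thm.1.3]{CH13}
Consider the infinite \'etale Galois covers $\pi: \upX \to X$ such that $X$ is a normal compact K\"ahler space, $\upX$ is Zariski open in a normal compact K\"ahler space $\barX$, and the Galois group $\Gamma$ is not almost abelian. Take one with $\dim X$ as small as possible. Then
\begin{enumerate}
\item $X$ is smooth;
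\item $\upX$ is not covered by compact subspaces of positive dimension, and neither is the universal cover of $X$, i.e.\ $\pi_1(X)$ is generically large;
\item $X$ has no Mori contraction.
\end{enumerate}
\end{theorem}

As in \cite{CH13}, a Mori contraction is a morphism $\mu$ with connected fibres from $X$ onto a normal complex space, other than an isomorphism, such that $-K_X$ is $\mu$-ample. Its target need not be K\"ahler.

Most of the work in \cite{CH13} goes into (2). The $\Gamma$-reduction is factored through a fibration with fibres of least dimension. A study of rigid subspaces, algebraic reductions and covering families on manifolds of algebraic dimension zero shows that these fibres are projective or have no proper positive-dimensional subspaces. The conclusion then follows case by case, using the MRC-fibration, the structure of automorphism groups and Kawamata's theorem on varieties finite over a torus.

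None of this is needed here. We keep the starting point of \cite{CHK13, CH13}: by minimality, $\upX$ has no non-trivial $\Gamma$-invariant constructible subset. In \cite[Lemma 2.4]{CHK13}, and similarly in \cite{KP12}, this principle is applied to the locus swept out by the copies of a fibre $F$, and it yields local triviality. We apply it instead to the locus swept out by \emph{a single point} of $F$. This shows at once that $F$ is homogeneous (Proposition \ref{homogeneous}), hence the product of a torus and a flag manifold. A classical lemma on torus actions then produces a counterexample of smaller dimension, with no case distinction.

For (3), the paper \cite{CH13} refers to the projective argument of \cite[Lemma 2.5]{CHK13}. We follow the same plan, which uses the Ionescu--Wi\'sniewski inequality and a theorem of Takayama, and we write it out in the analytic setting. The index theorem for semismall maps \cite{dCM02} on which that argument depends is replaced by one application of the classical Hodge--Riemann relations.

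A recent preprint \cite{OAI26} gives a proof of Campana's abelianity conjecture and deduces, through \cite[Prop.1.4]{CH13}, that no cover as in Theorem \ref{main} exists. That route is far deeper: it goes through spectral theory on infinite covers, linear Shafarevich morphisms and positivity of orbifold cotangent bundles. We make no use of it, nor of any statement of \cite{CH13, CHK13}.

\section{Notation and basic results}

Manifolds and covers are connected and subspaces are irreducible, unless we say otherwise. A \emph{K\"ahler compactification} is a Zariski open embedding in a normal compact K\"ahler space. Recall that a space which is finite, or more generally projective, over a compact K\"ahler space is K\"ahler.

We write $\chow{N}$ for the space of compact cycles of a manifold $N$ \cite{Ba75}. If $N^0 \subset N$ is Zariski open, so is $\chow{N^0} \subset \chow{N}$. For $N$ compact K\"ahler we use two facts.
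\begin{itemize}
\item The volume is locally constant on $\chow{N}$, and the cycles of volume at most a given number form a compact set \cite{Fuj78, Li78}. So there are countably many irreducible components, all compact.
\item The normalisation of each irreducible component is K\"ahler \cite{Var89}.
\end{itemize}

\subsection{Constructible subsets}

A subset of a compact complex space is \emph{constructible} if it is a finite Boolean combination of closed analytic subsets. Its closure is analytic, and its image under a morphism of compact complex spaces is constructible (Chevalley--Remmert). For a Galois cover $\upX \to X$ with group $\Gamma$ and a compactification $\upX \subset \barX$, consider the condition
\begin{equation} \tag{$*$}
\text{every $\Gamma$-invariant subset of $\upX$ constructible in $\barX$ is $\emptyset$ or $\upX$.}
\end{equation}
The action of $\Gamma$ is not assumed to extend to $\barX$, even meromorphically. The next lemma is the common first step of \cite{CHK13} and \cite{CH13}.

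\begin{lemma} \label{minimal}
In the situation of Theorem \ref{main}, condition $(*)$ holds for every K\"ahler compactification of $\upX$.
\end{lemma}

\begin{proof}
Suppose that a subset violates $(*)$. Either it or its complement is nowhere dense. The closure of that set in $\upX$ is a $\Gamma$-invariant analytic set with finitely many irreducible components, each Zariski open in a subspace of $\barX$. Let $B$ be the normalisation of one component and $\Gamma_0$ the stabiliser of this component. Then $B$ has a K\"ahler compactification, $\Gamma_0$ acts freely on it, and $B/\Gamma_0$ is finite over $X$, hence compact K\"ahler. Since $\Gamma_0$ has finite index in $\Gamma$ and $\dim B < \dim X$, this contradicts the choice of $X$.
\end{proof}

\begin{setup} \label{setup}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and $\pi: \upX \to X$ an \'etale Galois cover with group $\Gamma$. Let $\barX$ be a smooth K\"ahler compactification of $\upX$ satisfying $(*)$. We fix K\"ahler forms $\bar\omega$ on $\barX$ and $\omega$ on $X$, and also write $\omega$ for the pull-back of the latter to any cover.
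\end{setup}

\subsection{The $\Gamma$-reduction}

The existence of the $\Gamma$-reduction \cite[Thm.3.5]{Cam94}, \cite{Kol93}, read on $\upX$, is the following statement. There are a dense Zariski open set $X^0 \subset X$ and a $\Gamma$-equivariant proper submersion $\pi^{-1}(X^0) \to Y^0$ with connected fibres, such that every compact subspace through a very general point of $\upX$ lies in a fibre. We call these fibres \emph{leaves} and denote their dimension by $d$.

\begin{lemma} \label{submersion}
In Setup \ref{setup}, this map extends to a $\Gamma$-equivariant proper submersion $q: \upX \to Y$ with connected fibres, where $Y$ is a manifold having a K\"ahler compactification.
\end{lemma}

\begin{proof}
A cycle close to a leaf lies over a ball in $Y^0$. It is therefore a sum of leaves, and in view of its volume a single leaf. So the leaves form an irreducible open subset of $\chow{\barX}$. Let $\barY$ be the irreducible component containing it. Then $Y := \barY \cap \chow{\upX}$ is the only component of $\chow{\upX}$ containing the leaves, so $\Gamma$ acts on $Y$.

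The universal family $\mathcal U \subset \barY \times \barX$ is irreducible of dimension $n$. Hence the cycles of $\barY \setminus Y$ miss a general point of $\barX$. A cycle of $Y$ through a very general point has the leaf through that point as a component, and equals it by volume. Thus $\mathcal U$ is the graph of a meromorphic map $q: \barX \dashrightarrow \barY$, which is $\Gamma$-equivariant on $\pi^{-1}(X^0)$.

The points of $\upX$ near which $q$ is a holomorphic submersion to the smooth locus of $Y$ form a non-empty, $\Gamma$-invariant, Zariski open subset of $\barX$. By $(*)$ it is all of $\upX$. Consequently $\upX$ is identified with $\mathcal U|_Y$, and $q: \upX \to Y$ is a proper surjective submersion. Its fibres are connected because the leaves are. The normalisation of $\barY$ is a K\"ahler compactification of $Y$.
\end{proof}

\begin{proposition} \label{homogeneous}
In Setup \ref{setup}, the map $q$ is a holomorphic fibre bundle with fibre $T \times Q$, where $T$ is a complex torus and $Q$ a flag manifold. (Either factor may be a point.)
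\end{proposition}

\begin{proof}
Let $F$ be a fibre. Taking graphs identifies $\Hol(F, \upX)$ with a Zariski open subset of $\chow{F \times \barX}$, namely the $d$-cycles that lie in $F \times \upX$ and are finite of degree one over $F$. Give $F \times \barX$ the product of the metrics $\omega|_F$ and $\bar\omega$. For $g \in \Gamma$ we have $g^*\omega = \omega$, so the graph of $g|_F$ has volume
$$
\int_F (\omega + g^* \bar\omega)^d = \int_{g(F)} (\omega + \bar\omega)^d .
$$
This does not depend on $g$, as the fibres of $q$ are homologous in $\upX$. The maps $g|_F$ therefore lie in finitely many connected components of $\Hol(F, \upX)$. The union $W$ of these components is Zariski open in a compact analytic subset of $\chow{F \times \barX}$, and it is stable under composition with elements of $\Gamma$.

Every $\varphi \in W$ is an isomorphism onto a fibre of $q$. Indeed, the condition that $q \circ \varphi$ be constant is open and closed, so $\varphi$ maps $F$ into a fibre $F'$. Since $\varphi$ is homotopic to some $g|_F$, we have $\varphi^*[\omega] = [\omega|_F]$. Hence $\varphi: F \to F'$ is finite, of degree $\int_F \omega^d / \int_{F'} \omega^d = 1$.

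Now fix a point $x \in F$. The set
$$
\{ \varphi(x) \ | \ \varphi \in W \} \subset \upX
$$
is non-empty and $\Gamma$-invariant. It is constructible, being the projection of the set of pairs $(\varphi, x') \in W \times \barX$ such that $(x,x')$ lies on the graph of $\varphi$. By $(*)$ it equals $\upX$. Thus for every $x' \in \upX$ there is an isomorphism from $F$ onto the fibre through $x'$ that sends $x$ to $x'$. In particular all fibres are isomorphic and $\Aut(F)$ is transitive on $F$.

A proper submersion with isomorphic fibres is locally trivial \cite{FG65}, and a compact homogeneous K\"ahler manifold is the product of a torus and a flag manifold \cite{BR62}.
\end{proof}

\subsection{Fibre bundles}

The action of $\Gamma$ on $Y$ may have non-trivial finite stabilisers. We remove them with the following lemma, which goes back to Conner--Raymond \cite{CR71} and Carrell \cite{Car72}.

\begin{lemma} \label{torus}
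Let a complex torus $T = \mathfrak t/\Lambda$ act holomorphically, with finite stabilisers, on a compact K\"ahler manifold $N$. Then the action lifts to a free action on a finite \'etale cover $N'$ of $N$.
\end{lemma}

\begin{proof}
By averaging we get a $T$-invariant K\"ahler form $\eta$. Its contractions with the real vector fields $v \in \mathfrak t$ are closed $1$-forms. Their pull-backs under an orbit map $T \to N$ span $H^1(T, \R)$, since the pull-back of $\eta$ is non-degenerate. So $\Lambda_\Q = H_1(T, \Q) \to H_1(N, \Q)$ is injective; let $r$ be a linear left inverse. The loops $\gamma$ with $r(\gamma) \in \Lambda$ form a subgroup of finite index of $\pi_1(N)$ containing the image of $\pi_1(T)$. The action thus lifts to the corresponding cover $N'$.

Suppose that $[v] \in T$ fixes $x \in N'$. Then $[v]$ has finite order, so $v \in \Lambda_\Q$. The loop $s \mapsto [sv] \cdot x$, $0 \leq s \leq 1$, projects to a loop $\gamma$ in $N$ with $r(\gamma) = v$. Hence $v \in \Lambda$.
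\end{proof}

\begin{proposition} \label{descent}
In Setup \ref{setup}, there is a compact K\"ahler manifold of dimension $n-d$ with an \'etale Galois cover that has a K\"ahler compactification and whose group is a subgroup of finite index of $\Gamma$.
\end{proposition}

\begin{proof}
Every automorphism of $T \times Q$ is a product of automorphisms of the factors, because holomorphic maps $Q \to T$ and $T \to \Aut(Q)$ are constant. So each fibre $q^{-1}(y)$ has a well-defined group $T_y \simeq T$ of translations of its torus factor. Restricting $\omega$ to an orbit gives a K\"ahler class $\theta_y$ on $T_y$.

The pairs $(T_y, \theta_y)$ form a locally constant family on $Y$; let $(T, \theta)$ be one of them. The group automorphisms of $T$ fixing $\theta$ preserve a lattice and a positive definite Hermitian form, so they are finite in number. Hence the isomorphisms $(T, \theta) \to (T_y, \theta_y)$ form a finite \'etale cover $Y_1 \to Y$, possibly disconnected, and $T$ and $\Gamma$ have commuting free actions on $\upX \times_Y Y_1$. A connected component of the quotient by $\Gamma$ is a finite \'etale cover of $X$ on which $T$ acts with finite stabilisers. By Lemma \ref{torus}, the action lifts to a free action on a further finite \'etale cover $X'$.

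Let $\upX'$ be a connected component of $\upX \times_X X'$. Its stabiliser $\Gamma' \subset \Gamma$ has finite index, $X' = \upX'/\Gamma'$, and $T$ acts on $\upX'$ commuting with $\Gamma'$. In the Stein factorisation $\upX' \to Y' \to Y$ the second map is finite \'etale. A fibre $F'$ of the first map is a $T$-equivariant cover of $T \times Q$. As $Q$ is simply connected, $F' \simeq T \times Q$.

The group $\Gamma'$ acts properly on $Y'$, and we claim that it acts freely. If $g \in \Gamma'$ preserves a fibre $F'$, it induces an automorphism of $F'/T = Q$. This has a fixed point by the holomorphic Lefschetz formula. So $g(x) = t \cdot x$ for some $x \in F'$ and $t \in T$. Then $t$ fixes the image of $x$ in $X'$, whence $t = 0$ and $g = 1$.

Thus $X' \to Y'/\Gamma'$ is a submersion onto a compact manifold of dimension $n-d$, on which the fibre integral of $\omega^{d+1}$ is a K\"ahler form. By the Grauert--Remmert theorem \cite[XII, Thm.5.4]{SGA1}, the finite \'etale cover $Y' \to Y$ extends to a normal finite cover of a K\"ahler compactification of $Y$. This is a K\"ahler compactification of $Y'$.
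\end{proof}

\subsection{Mori contractions}

The second assertion of the next lemma reduces to a special case of a theorem of Goresky and MacPherson on isolated singularities \cite{GM82}, for which Navarro Aznar gave a Hodge-theoretic proof \cite{Nav85}. We prove the case we need directly.

\begin{lemma} \label{isolated}
Let $\rho: U \to V$ be a proper bimeromorphic morphism from a manifold of dimension $m$ onto a normal space, with $-K_U$ relatively ample. Assume that $\rho$ is an isomorphism outside one fibre $Z = \rho^{-1}(p)$, of dimension $f > 0$. After shrinking $V$ around $p$, the manifold $U$ is simply connected, and every non-zero effective $f$-cycle $C$ supported on $Z$ has a non-zero class in $H^{2m-2f}(U, \R)$.
\end{lemma}

\begin{proof}
Isolated singularities are algebraic \cite[Thm.3.8]{Ar69}, \cite{Ar68}. So we may assume that $V$ is a contractible open subset of a normal projective variety $\barV$ which is smooth outside $p$. Replacing $V$ by $U$ gives a compact manifold $P$ and a morphism $\rho: P \to \barV$. For $H$ sufficiently ample on $\barV$ the line bundle $\rho^*H - K_P$ is ample, so $P$ is projective.

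For a general effective $\Q$-divisor $\Delta \sim_\Q \rho^*H - K_P$ the pair $(P, \Delta)$ is klt and $K_P + \Delta \sim_\Q \rho^*H$. Hence $(\barV, \rho_*\Delta)$ is klt. By Takayama's theorem \cite{Tak03}, a resolution of the complex space underlying a klt pair induces an isomorphism of fundamental groups. Thus $\pi_1(U) = \pi_1(V) = 1$.

The face of $\overline{NE}(P)$ on which $\rho^*H$ vanishes contains a $K_P$-negative extremal ray, whose locus lies in $Z$. By the Ionescu--Wi\'sniewski inequality \cite[Thm.0.4]{Ion86}, \cite[Thm.1.1]{Wis91}, the dimensions of this locus and of a non-trivial fibre of the contraction of the ray add up to at least $m$. So $2f \geq m$, and $c := m-f$ satisfies $2c \leq m$.

By Hironaka's theorem, a sequence of blow-ups of $\barV$ with centres over $p$ gives a projective manifold $P'$ with a morphism $\nu: P' \to P$ over $\barV$. It carries an ample class $A = L - D$, where $L$ comes from $\barV$ and $D$ is a divisor lying over $p$. Put $U' := \nu^{-1}(U)$ and $\alpha := \nu^*[C]$. This is a real class of type $(c,c)$ on $P'$, and it is non-zero because $C$ is effective and $\nu^*$ is injective.

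The classes $\alpha$ and $D$ have representatives with compact support in $U'$, while $L|_{U'} = 0$ because $V$ is contractible. If $[C]|_U = 0$, then $\alpha|_{U'} = 0$ as well, and therefore
$$
L \cdot \alpha = 0, \qquad D \cdot \alpha = 0, \qquad \alpha^2 = 0 .
$$
So $A \cdot \alpha = 0$, and $\alpha$ is primitive since $2c \leq m$. The Hodge--Riemann relations give $(-1)^c \alpha^2 \cdot A^{m-2c} > 0$, a contradiction.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
The singular locus of $\upX$ is constructible and $\Gamma$-invariant, so it is empty by Lemma \ref{minimal}. This proves (1). We resolve the singularities of $\barX$, and by the same lemma we are in Setup \ref{setup}.

A subgroup of finite index of $\Gamma$ is infinite and not almost abelian. So Proposition \ref{descent} and the minimality of $n$ give $d = 0$: no compact subspace of positive dimension passes through a very general point of $\upX$. A compact subspace of the universal cover maps onto a compact subspace of $\upX$ of the same dimension, so (2) follows.

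Let now $\mu: X \to X'$ be a Mori contraction. Its general fibres are Fano manifolds, so they are simply connected and lift to $\upX$. Since $d = 0$ they are points, and $\mu$ is bimeromorphic. Its exceptional locus $\Exc(\mu)$ is the union of the positive-dimensional fibres. Let $S$ be an irreducible component of $\mu(\Exc(\mu))$. Among the components of $\Exc(\mu)$ mapping onto $S$, choose one of largest dimension and call it $E$. Put
$$
s := \dim S, \qquad f := \dim E - s, \qquad c := n - \dim E .
$$
The fibre of $\mu$ over a general point of $S$ has dimension $f$, so $f > 0$. We show that $\pi^{-1}(E)$ is constructible, which contradicts $(*)$. Note that $\Gamma$ permutes its irreducible components transitively.

{\em 1st step. The class $\pi^*[E] \in H^{2c}(\upX, \R)$ is not zero.}
Near a general point of $S$, extend local coordinates on $S$ to a holomorphic map $h$ from an open subset of $X'$ to $\C^s$. By Sard's theorem there is a nearby point $p \in S$ such that $h(p)$ is a regular value of $h \circ \mu$. Let $U$ be the connected component of $(h \circ \mu)^{-1}(h(p))$ that contains $Z := \mu^{-1}(p)$. It is a submanifold of dimension $n - s > f$ with trivial normal bundle, and $U \cap \Exc(\mu) = Z$. So Lemma \ref{isolated} applies to the Stein factorisation of $\mu|_U$, and we shrink $U$ accordingly.

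The intersection $E \cap U \subset Z$ is non-empty and has the expected dimension $f$. Hence $[E]|_U$ is the class of a non-zero effective $f$-cycle on $Z$, so it is not zero. As $U$ is simply connected, its inclusion in $X$ factors through $\pi$. Thus $\pi^*[E] \neq 0$.

{\em 2nd step. The set $\pi^{-1}(E)$ has finitely many irreducible components.}
By the first step, some compact topological $2c$-cycle in $\upX$ has non-zero intersection number with $\pi^{-1}(E)$, hence with one of its components. By transitivity every component has a non-zero class in $H^{2c}(\upX, \R)$. Since $\upX$ is Zariski open in a compact manifold, $H_{2c}(\upX, \R)$ has finite dimension. It is thus spanned by cycles supported in one compact set $K \subset \upX$, and every component must meet $K$. The components form a locally finite family, so they are finite in number.

{\em 3rd step. Every component $\upE$ of $\pi^{-1}(E)$ is constructible.}
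Put $\Sigma := \pi^{-1}(\Exc(\mu))$. The compact set $Z$ lifts to $\upX$, hence so does $\mu^{-1}(N)$ for a small Stein neighbourhood $N$ of $p$. Let $\Omega \subset \upX$ be such a lift, chosen to meet $\upE$. Since $N$ is Stein and the fibres of $\mu$ are projective, the union of the compact curves in $\Omega$ is exactly $\Omega \cap \Sigma$.

Consider the components of $\chow{\barX}$ that contain a curve lying in $\Omega$, and the irreducible components $\mathcal U_i$ of the universal families over them. There are countably many $\mathcal U_i$, and their images $B_i \subset \barX$ are compact subspaces whose union contains $\Omega \cap \Sigma$. The preimage of $\upX$ in $\mathcal U_i$ is irreducible. The cycles contained in $\Omega$ give a non-empty open subset of it which is mapped into $\Sigma$. By the identity theorem $B_i \cap \upX \subset \Sigma$. By Baire's theorem some $B_i$ contains $\upE$. As $\upE$ is an irreducible component of $\Sigma$, we get $\upE = B_i \cap \upX$, which is constructible. This proves (3).
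\end{proof}

\end{document}
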